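\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{algorithm}[lemma]{Algorithm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
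\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cge}{\succcurlyeq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\WS}{WS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the reduction principle]{A short proof of the reduction principle for Fourier coefficients of automorphic forms}
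\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi showed that the Fourier coefficient attached to a Whittaker pair is an explicit transform of any coefficient that it dominates, up to terms attached to bigger nilpotent orbits. We give a shorter, self-contained proof. The new ingredient is a family of unipotent groups along which only characters of pure weight $-2$ occur. It makes Whittaker triples, quasi-Fourier coefficients and the auxiliary algorithm that processes them unnecessary, and it gives the expansion in Levi-distinguished coefficients directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
This paper gives a new proof of the reduction principle of \cite{GGKPS}, which extends the expansion of Piatetski-Shapiro and Shalika \cite{PS,Sha} from $\GL_n$ to all reductive groups. We begin with the definitions needed to state it.

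Let $\G$ be a reductive group over a number field $\K$ with adele ring $\A$. Let $G$ be a finite central extension of $\G(\A)$, and let $\Gamma\subset G$ be a lift of $\G(\K)$. Unipotent subgroups lift canonically to $G$ \cite[Appendix I]{MW}. An \emph{automorphic function} is a function $\eta$ on $\Gamma\backslash G$ that is smooth at the infinite places and right invariant under a compact open subgroup at the finite ones. No growth condition is imposed.

Let $\fg$ be the Lie algebra of $\G$ over $\K$, and fix a non-trivial character $\chi$ of $\A/\K$. Suppose that $\fa\subset\fg$ is the Lie algebra of a unipotent subgroup and that $\varphi\in\fg^*$ vanishes on $[\fa,\fa]$. With $A=\exp\fa(\A)$ and $\chi_\varphi(a)=\chi(\varphi(\log a))$, define the period
\[
\cP_{\fa,\varphi}[\eta](g)=\int_{[A]}\eta(ag)\chi_\varphi(a)^{-1}\,da,
\qquad [A]=(A\cap\Gamma)\backslash A .
\]
All such compact quotients carry the invariant probability measure.

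An element $H\in\fg$ is \emph{rational semisimple} if $\ad H$ is diagonalizable with eigenvalues in $\Q$. We call the eigenvalues \emph{weights} and write $\fg^H_\lambda$, $\fg^H_{>\lambda}$, $(\fg^*)^H_\lambda$ for the corresponding subspaces. A second index denotes an intersection, as in $(\fg^H_{>1})^S_1=\fg^H_{>1}\cap\fg^S_1$. A \emph{Whittaker pair} $(H,\varphi)$ consists of such an $H$ and an element $\varphi\in(\fg^*)^H_{-2}$. Its \emph{Fourier coefficient} is
\[
\cF_{H,\varphi}=\cP_{\fn_{H,\varphi},\varphi},\qquad
\fn_{H,\varphi}=\fg^H_{>1}\oplus(\fg^H_1\cap\fg_\varphi),
\]
where $\fg_\varphi$ is the stabilizer of $\varphi$. Neutral and Levi-distinguished pairs are recalled in \S\ref{ss:pairs}.

The quasi-order $\cge$ on Whittaker pairs is generated by $\Gamma$-conjugation and two relations \cite[\S\S2.1, 2.4]{GGKPS}:
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $(S,\varphi)\cge(H,\varphi)$ if $(H,\varphi)$ \emph{dominates} $(S,\varphi)$, that is, if $[H,S]=0$ and $\fg_\varphi\cap\fg^H_{\ge1}\subset\fg^{S-H}_{\ge0}$;
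\item\label{O2} $(H,\psi)\cge(H,\varphi)$ if $\psi-\varphi\in(\fg^*)^Z_{>0}$ for some rational semisimple $Z$ that commutes with $H$ and $\varphi$.
\end{enumerate}
Relation \ref{O2} generates an order on nilpotent $\Gamma$-orbits. If $\Gamma\psi>\Gamma\varphi$, then $\varphi$ lies in the boundary of $\G(\C)\psi$ (Lemma \ref{lem:orbit}). The \emph{Whittaker support} $\WS(\eta)$ is the set of maximal orbits among those that carry a non-zero neutral coefficient of $\eta$.

Suppose that $(H,\varphi)$ dominates $(S,\varphi)$. Put $\fu=(\fg^H_{>1})^S_1$, $\fv=(\fg^H_{>1})^S_{<1}$ and $\fw=(\fg^H_1)^S_{<1}$, and let $U=\exp\fu(\A)$, $V=\exp\fv(\A)$ and $\Omega=\exp\fw$. The \emph{main term} is given by the transform
\begin{equation}\label{eq:main}
\cM_H^S(F)(g)=\sum_{w\in\Omega}\int_V\int_{[U]}F(wvug)\,du\,dv .
\end{equation}
As in \cite[\S4.2]{GGKPS}, it is evaluated in stages along the segment from $H$ to $S$. Thus $\cM_H^S=\cM_1\cdots\cM_n$, where each $\cM_i$ is a compact integral followed by a sum; see \S\ref{ss:main}.

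An operator is \emph{built from} a family of periods if it is given by a formula, independent of $\eta$, that starts from members of the family and applies a bounded number of layers of two operations:
\begin{itemize}
\item a countable sum, with signs, of left $\Gamma$-translates;
\item an integral of left translates, against a character, over a compact quotient of a unipotent group.
\end{itemize}
Operations are performed in the order written. Convergence always means that each sum converges absolutely and locally uniformly, and we require it here for every $\eta$.

\begin{maintheorem}[{\cite[Algorithm A, Proposition 4.1.3]{GGKPS}}]\label{thm:A}
Let $(H,\varphi)$ dominate $(S,\varphi)$. Algorithm \ref{alg} terminates and produces operators $\cB_1,\dots,\cB_n$, built from Levi-distinguished coefficients $\cF_{T,\psi}$ with $(T,\psi)\cge(H,\varphi)$ and $\Gamma\psi>\Gamma\varphi$, such that on all automorphic functions
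\begin{equation}\label{eq:nested}
\cF_{H,\varphi}=\cM_1\bigl(\cB_1+\cM_2\bigl(\cB_2+\dots+\cM_n(\cB_n+\cF_{S,\varphi})\cdots\bigr)\bigr).
\end{equation}
Let $\cA$ be the right-hand side with $\cF_{S,\varphi}$ deleted. Whenever the main term converges, so does $\cA[\eta]$, and
\begin{equation}\label{eq:split}
\cF_{H,\varphi}[\eta]=\cM_H^S(\cF_{S,\varphi}[\eta])+\cA[\eta].
\end{equation}
\end{maintheorem}

\begin{maintheorem}[{\cite[Theorem B]{GGKPS}}]\label{thm:B}
Let $(H,\varphi)$ dominate $(S,\varphi)$, and let $\eta$ be an automorphic function with $\Gamma\varphi\in\WS(\eta)$. Then the main term converges and $\cF_{H,\varphi}[\eta]=\cM_H^S(\cF_{S,\varphi}[\eta])$.
\end{maintheorem}

\begin{maincor}[{\cite[\S1.1, (a)--(c)]{GGKPS}}]\label{cor:C}
Every $\cF_{H,\varphi}$, including $\cF_{0,0}[\eta]=\eta$, is built from Levi-distinguished coefficients $\cF_{S,\psi}$ with $(S,\psi)\cge(H,\varphi)$. For cuspidal $\eta$ only $\K$-distinguished $\psi$ contribute.
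\end{maincor}

In \cite{GGKPS} formula \eqref{eq:split} is stated without a proviso on convergence. The proviso holds for every $\eta$ of uniform moderate growth, and so for every automorphic form (Appendix \ref{app}). It cannot be dropped, because the main term diverges for some automorphic functions on $\SL_3$ (\S\ref{sec:ex}). Formula \eqref{eq:nested} is the version that holds for all of them.

\subsection{The method}
The proof in \cite{GGKPS} moves $H$ along a line $H_t$ and follows the algebras $\fn_{H_t,\varphi}$. New directions enter these at weight $1$, so Fourier expansion creates characters with components of weight $-1$. Such characters do not come from Whittaker pairs. They are handled by Whittaker triples and a second algorithm, which tracks the extra components until they reach weight $-2$, then changes direction and restarts.

To produce the higher terms we start from an algebra $\fn$ and follow instead
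\[
\fk_t=\fg^{H_t}_{\ge2}+\bigl(\fn\cap\fg^{H_t}_{>0}\bigr).
\]
Directions enter $\fk_t$ at weight $2$ and leave it at weight $0$. Every new character therefore has weight exactly $-2$, and it is either conjugate to $\varphi$ or lies in a bigger orbit. This gives a single recursion, Proposition \ref{prop:rec}, which we use in two ways.

For $\fn=\fg^H_{\ge2}$ it proves Corollary \ref{cor:C}, without any use of Theorem \ref{thm:A}. For $\fn=\fg^H_{>1}$ and for $\fn=\fn_{H,\varphi}$ it has the same leading operator and the same end point. Subtracting the two shows that integration over $\fg^H_1\cap\fg_\varphi$ changes a period only by higher terms. After this, the characters of weight $-1$ outside the orbit of $\varphi$ never need to be introduced, and Theorem \ref{thm:A} takes one Fourier expansion on each interval.

\subsection{Related works}
The theorems are due to \cite{GGKPS}, and we know of no other proof of them. Deformation along a line comes from \cite{GGS,GGS2} and goes back to root exchange \cite{GRS}. Three of our lemmas adapt arguments of \cite{GGKPS}. Lemma \ref{lem:Y} is a variant of its \S4.4, Lemma \ref{lem:orbit} uses the contraction argument of its Appendix B, and Lemma \ref{lem:step} contains a special case of its Lemma 3.1.1. Lemma \ref{lem:neutral} slightly strengthens \cite[Theorem C]{GGS}. All four are proved in full below.

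Expanding along one abelian layer and sorting the characters into orbits is a familiar device; see for instance \cite{MS}. Doing so along a ray, with induction on the orbit, is analogous to ``descent and recovery'' for $p$-adic groups \cite{DeB}. Corollary \ref{cor:compare} is close in spirit to the hidden symmetry theorem of \cite{Eul}, which was obtained with the methods of \cite{GGKPS,GGS2}. What we believe to be new is the family $\fk_t$ and the subtraction argument.

Apart from the lifting of unipotent subgroups and basic facts on algebraic groups, the proofs of Theorems \ref{thm:A} and \ref{thm:B} use only Fourier series on tori and the Jacobson--Morozov theory.

\subsection{Structure of the paper}
In \S\ref{sec:prel} we prove three elementary lemmas. In \S\ref{sec:ray} we prove the recursion and deduce Corollary \ref{cor:C}. In \S\ref{sec:alg} we state the algorithm and prove Theorems \ref{thm:A} and \ref{thm:B}. The example in \S\ref{sec:ex} and Appendix \ref{app} concern the convergence proviso and are not used in those proofs.

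\section{Preliminaries on periods and nilpotent orbits}\label{sec:prel}

\subsection{Operations on periods}

\begin{lemma}\label{lem:moves}
Let $\fb$ be the Lie algebra of a unipotent subgroup, let $\fa\subset\fb$ be an ideal, and let $\varphi$ vanish on $[\fb,\fb]$.
\begin{enumerate}
\item\label{it:conj} If $\gamma\in\Gamma$ normalizes $\fb$, then $\cP_{\fb,\gamma^{-1}\varphi}[\eta](g)=\cP_{\fb,\varphi}[\eta](\gamma g)$.
\item\label{it:int} We have $\cP_{\fb,\varphi}[\eta](g)=\int_{[B/A]}\cP_{\fa,\varphi}[\eta](bg)\chi_\varphi(b)^{-1}\,db$.
\item\label{it:exp} If $[\fb,\fb]\subset\fa$, then $\cP_{\fa,\varphi}=\sum_\psi\cP_{\fb,\psi}$, where $\psi$ runs over the extensions of $\varphi|_\fa$ to $\fb$. The series converges absolutely and locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{it:conj} is a change of variables and part \ref{it:int} is Fubini's theorem. For \ref{it:exp}, the integrand in \ref{it:int} is a smooth function on the compact abelian group $(\fb/\fa)(\A)/(\fb/\fa)$. Locally uniformly in $g$, it factors through a finite-dimensional torus. Evaluate its Fourier series at the identity.
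\end{proof}

Besides $\cF_{H,\varphi}$ we will use the period
\[
\cQ_{H,\varphi}=\cP_{\fg^H_{\ge2},\varphi}.
\]
By \ref{it:int}, $\cF_{H,\varphi}$ is a compact integral of $\cQ_{H,\varphi}$.

\subsection{Neutral and Levi-distinguished pairs}\label{ss:pairs}
Let $(H,\varphi)$ be a Whittaker pair, and let $f$ be the nilpotent element that corresponds to $\varphi$ under the Killing form. An element $h$, or the pair $(h,\varphi)$, is \emph{neutral} if $h\in[f,\fg]$ and $[h,f]=-2f$. For $f\ne0$ this says that $h$ and $f$ belong to an $\mathfrak{sl}_2$-triple $(e,h,f)$.

We use the following facts from \cite[Ch.~VIII, \S\S1, 11]{Bou}. Neutral elements exist and are conjugate under the stabilizer of $f$ in $\Gamma$. A neutral $h$ has integer weights, and $\fg_\varphi\subset\fg^h_{\le0}$. The same holds in any $\K$-Levi subalgebra containing $f$. The component of $h$ in $\fg^H_0$ is again neutral, so $h$ can be chosen to commute with $H$.

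We call $\varphi$ \emph{$\K$-distinguished} in a $\K$-Levi subalgebra $\fl\ni f$ if no proper $\K$-Levi subalgebra of $\fl$ contains $f$. A pair $(h+Z,\varphi)$ is \emph{Levi-distinguished} if $Z$ is rational semisimple, $\varphi$ is $\K$-distinguished in $\fl=\fg^Z_0$, $h\in\fl$ is neutral, and
\[
\fg^{h+Z}_{>1}=\fg^{h+Z}_{\ge2}=\fg^Z_{>0}\oplus\fl^h_{\ge2},\qquad \fg^{h+Z}_1=\fl^h_1 .
\]

\begin{lemma}\label{lem:Y}
There is a rational semisimple $Y$, commuting with $H$ and $\varphi$, such that:
\begin{enumerate}
\item\label{it:Y1} $\fg_\varphi\cap\fg^H_{>0}\subset\fg^Y_{>0}$, so that $(H,\varphi)$ dominates $(H+tY,\varphi)$ for all $t\ge0$;
\item\label{it:Y2} for large $t$ the pair $(H+tY,\varphi)$ is Levi-distinguished, and with $\fl=\fg^Y_0$ we have $\fn_{H,\varphi}\cap\fl=\fl^H_{\ge2}$ and $\fn_{H+tY,\varphi}=\fg^Y_{>0}\oplus\fl^H_{\ge2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
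Choose a neutral $h$ commuting with $H$. Consider the rational semisimple $Y$ that commute with $H,h,\varphi$ and satisfy \ref{it:Y1}. One of them is $H-h$, because $\fg_\varphi\subset\fg^h_{\le0}$. Take one whose centralizer $\fl$ is minimal. Then every rational semisimple $Z\in\fl$ commuting with $H,h,\varphi$ is central in $\fl$, since otherwise $Y+\eps Z$ would have a smaller centralizer. In particular $H-h$ is central in $\fl$.

Suppose that $f$ lies in the centralizer $\fl'\subset\fl$ of a rational semisimple $Z\in\fl$. Then $\fl'$ contains a neutral element. Conjugating within $\fl$ by the stabilizer of $f$, we may assume that this element is $h$. Now $Z$ commutes with $h$ and $\varphi$, and hence with $H$, so $\fl'=\fl$. Thus $\varphi$ is $\K$-distinguished in $\fl$.

Finally, write $H+tY=h+(H-h+tY)$. The second summand centralizes $\fl$, and for large $t$ its other weights are large and have the same signs as those of $Y$. On $\fl$ the element $H$ acts as $h$, which has integer weights and satisfies $\fg^h_1\cap\fg_\varphi=0$. This gives \ref{it:Y2}.
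\end{proof}

\subsection{Comparing nilpotent orbits}
Fix an embedding $\K\subset\C$. We write $X\varphi$ for the coadjoint action of $X\in\fg$.

\begin{lemma}\label{lem:orbit}
Let $(T,\varphi)$ be a Whittaker pair, let $Z$ be rational semisimple and commute with $T$ and $\varphi$, and let $r>0$. Put $\Delta=\exp\bigl((\fg^T_0)^Z_{\ge r}\bigr)\subset\Gamma$, and let $\psi\in\varphi+((\fg^*)^T_{-2})^Z_{\ge r}$. Then either $\psi\in\Delta\varphi$, or $\varphi$ lies in the boundary of $\G(\C)\psi$. If $\fg_\varphi\cap(\fg^T_2)^Z_{<0}=0$, then $\psi\in\Delta\varphi$.
\end{lemma}

\begin{proof}
Suppose that $\psi\notin\Delta\varphi$. Replace $\psi$ by a $\Delta$-conjugate for which the lowest $Z$-weight $\lambda\ge r$ occurring in $\psi-\varphi$ is as large as possible. Let $\delta\neq0$ be the component of that weight. If $\delta=X\varphi$ for some $X\in\fg$, we may take $X\in(\fg^T_0)^Z_\lambda$, and then $\exp(-X)\psi$ contradicts the choice of $\lambda$. So $\delta$ is not in the tangent space $\{X\varphi:X\in\fg\}=(\fg_\varphi)^\perp$. Hence $\delta$ is non-zero on $\fg_\varphi\cap(\fg^T_2)^Z_{-\lambda}$, which proves the last assertion.

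As $\eps\to0^+$, the curve $\exp((\log\eps)Z)\psi=\varphi+\eps^\lambda\delta+o(\eps^\lambda)$ tends to $\varphi$ inside $\G(\C)\psi$. If this orbit contained $\varphi$, then $\delta$ would be tangent to it at $\varphi$, which we have excluded.
\end{proof}

Thus a step of type \ref{O2} either preserves the $\Gamma$-orbit or increases the dimension of the complex orbit. We write $(T,\psi)\rhd(H,\varphi)$ if
\[
(T,\varphi)\cge(H,\varphi),\qquad (T,\psi)\cge(T,\varphi)\ \text{by \ref{O2}},\qquad \psi\notin\Gamma\varphi .
\]

\section{Deforming a period along a ray}\label{sec:ray}

\subsection{The recursion}
Fix a Whittaker pair $(H,\varphi)$, and let $Y$ and $\fl$ be as in Lemma \ref{lem:Y}. For rational $t\ge0$ put $H_t=H+tY$, and abbreviate $\fg^{H_t}_\lambda$ to $\fg^t_\lambda$. Let $\fn$ be one of
\[
\fg^H_{\ge2},\qquad \fg^H_{>1},\qquad \fn_{H,\varphi}.
\]
In the first case choose $r\in(0,1]$ so small that $\fg^H_{>2-r}=\fg^H_{\ge2}$. In the other two cases put $r=1$. Then $\fn$ is stable under $H$ and $Y$, and
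\begin{equation}\label{eq:n}
\fg^H_{>2-r}\subset\fn\subset\fg^H_{\ge r},\qquad [\fg^H_{\ge r},\fn]\subset\fn\cap\ker\varphi .
\end{equation}
Define
\[
\fk_t=\fg^t_{\ge2}+(\fn\cap\fg^t_{>0}),\qquad \cE_t=\cP_{\fk_t,\varphi}.
\]
By \eqref{eq:n} and the inclusion $[\fg^t_{>0},\fg^t_{\ge2}]\subset\fg^t_{>2}$, the space $\fk_t$ is a subalgebra and $\varphi$ vanishes on its commutator.

The weights of $H_t$ are affine functions of $t$. Let $t_0=0$, let $t_1<\dots<t_{m-1}$ be the positive times at which a non-constant weight equals $0$ or $2$, and take $t_m>t_{m-1}$ large. Then $\fk_0=\fn$ and $\fk_{t_m}=\fg^Y_{>0}\oplus(\fn\cap\fl)$. By Lemma \ref{lem:Y}\ref{it:Y2}, for all three choices of $\fn$,
\begin{equation}\label{eq:ends}
\cE_{t_0}=\cP_{\fn,\varphi},\qquad \cE_{t_m}=\cF_{H_{t_m},\varphi},
\end{equation}
and the last coefficient is Levi-distinguished.

For $s=t_{j-1}$ and $t=t_j$ put
\[
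\fc=\fn\cap\fg^t_0,\qquad \Delta=\exp(\fg^H_{\ge r}\cap\fg^t_0),\qquad
\Psi=\varphi+\bigl((\fg^*)^{H_t}_{-2}\cap\fn^\perp\bigr).
\]
With $C=\exp\fc(\A)$, define
\begin{align*}
\cT_jF(g)&=\int_{[C]}\sum_{\gamma\in\Delta}F(\gamma cg)\,dc,\\
\cR_j[\eta](g)&=\int_{[C]}\sum_{\psi\in\Psi\smallsetminus\Delta\varphi}\cP_{\fk_t,\psi}[\eta](cg)\,dc .
\end{align*}

\begin{prop}\label{prop:rec}
We have $\cE_{t_{j-1}}=\cT_j\cE_{t_j}+\cR_j$, and both terms converge. The operator $\cR_j$ is built from periods $\cQ_{T,\psi}$ with $(T,\psi)\rhd(H,\varphi)$.
\end{prop}

\begin{proof}
No non-constant weight equals $0$ or $2$ strictly between $s$ and $t$. Consider a joint eigenspace of $H$ and $Y$, with weights $a$ and $y$. If $a>0$, then $a+sy>0$ is equivalent to $a+ty\ge0$. If $a<2$, then $a+sy\ge2$ is equivalent to $a+ty>2$. Since $\fg^H_{\ge2}\subset\fn\subset\fg^H_{>0}$, it follows that $\fk_s=\fg^t_{>2}+(\fn\cap\fg^t_{\ge0})$. Setting $\fri=\fg^t_{>2}+(\fn\cap\fg^t_{>0})$, we get
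\[
\fk_s=\fc\oplus\fri,\qquad \fk_t=\fri+\fg^t_2 .
\]
Here $\fri=\fk_s\cap\fg^t_{>0}$ is an ideal of $\fk_s$, and $\varphi$ vanishes on $\fc$. Moreover $[\fk_t,\fk_t]\subset\fri$ and $\fk_t/\fri=\fg^t_2/(\fn\cap\fg^t_2)$, so $\Psi$ parametrizes the extensions of $\varphi|_\fri$ to $\fk_t$. Parts \ref{it:int} and \ref{it:exp} of Lemma \ref{lem:moves} give
\begin{equation}\label{eq:raw}
\cE_s[\eta](g)=\int_{[C]}\sum_{\psi\in\Psi}\cP_{\fk_t,\psi}[\eta](cg)\,dc .
\end{equation}

The group $\Delta$ fixes $H_t$. By \eqref{eq:n} it contains $C\cap\Gamma$, normalizes $\fn$ and fixes $\varphi|_\fn$. It therefore normalizes $\fk_t$ and acts on $\Psi$. The stabilizer of $\varphi$ in $\Delta$ is trivial, because Lemma \ref{lem:Y}\ref{it:Y1} gives
\begin{equation}\label{eq:pos}
\fg_\varphi\cap\fg^H_{>0}\subset\fg^t_{>0}.
\end{equation}
By Lemma \ref{lem:moves}\ref{it:conj}, the terms of \eqref{eq:raw} with $\psi\in\Delta\varphi$ contribute $\cT_j\cE_t$. The others contribute $\cR_j$. Both sums are left $\Delta$-invariant subseries of a Fourier series, so they converge and can be integrated over $[C]$ separately.

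Now apply Lemma \ref{lem:orbit} with $T=H_t$ and $Z=H-H_t$. On $\fg^t_0$ the $Z$-weight equals the $H$-weight, so the group in that lemma is our $\Delta$. On $(\fg^*)^{H_t}_{-2}$ the $Z$-weight is the $H$-weight plus $2$, which is at least $r$ on $\fn^\perp$ by \eqref{eq:n}. Hence every $\psi\in\Psi\smallsetminus\Delta\varphi$ satisfies $(H_t,\psi)\rhd(H,\varphi)$. Finally, $\fg^t_{\ge2}$ is an ideal of $\fk_t$, so $\cP_{\fk_t,\psi}$ is a compact integral of $\cQ_{H_t,\psi}$.
\end{proof}

\subsection{Two consequences}

\begin{cor}\label{cor:levi}
The period $\cQ_{H,\varphi}$ is built from Levi-distinguished coefficients $\cF_{S,\psi}$ with $(S,\psi)\cge(H,\varphi)$.
\end{cor}

\begin{proof}
Take $\fn=\fg^H_{\ge2}$. Proposition \ref{prop:rec} and \eqref{eq:ends} give
\begin{equation}\label{eq:Q}
\cQ_{H,\varphi}=\cR_1+\cT_1\bigl(\cR_2+\dots+\cT_{m-1}(\cR_m+\cT_m\cF_{H_{t_m},\varphi})\cdots\bigr).
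\end{equation}
The periods $\cQ_{T,\psi}$ in the $\cR_j$ have $\dim\G(\C)\psi>\dim\G(\C)\varphi$, so we may use descending induction on this dimension. Since $m\le2\dim\fg+1$, the number of layers is bounded in terms of $\dim\fg$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The first assertion follows because $\cF_{H,\varphi}$ is a compact integral of $\cQ_{H,\varphi}$. A Levi-distinguished coefficient $\cF_{h+Z,\psi}$ is an integral of the constant term along $\fg^Z_{>0}$. On cuspidal functions it therefore vanishes unless $\fg^Z_0=\fg$.
\end{proof}

\begin{cor}\label{cor:compare}
Let $\fa$ be a subspace with $\fg^H_{>1}\subset\fa\subset\fn_{H,\varphi}$. Then $\cP_{\fa,\varphi}-\cF_{H,\varphi}$ is built from periods $\cQ_{T,\psi}$ with $(T,\psi)\rhd(H,\varphi)$.
\end{cor}

\begin{proof}
Run the recursion for $\fn=\fg^H_{>1}$ and for $\fn=\fn_{H,\varphi}$, marking the second case by primes. The groups $\Delta$ coincide, since $r=1$ in both cases. The algebras $\fc$ coincide by \eqref{eq:pos}. Hence $\cT_j=\cT_j'$, and with $\rho_j=\cR_j-\cR_j'$ we have
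\[
\cE_{t_{j-1}}-\cE'_{t_{j-1}}=\rho_j+\cT_j(\cE_{t_j}-\cE'_{t_j}).
\]
By \eqref{eq:ends} the difference vanishes at $t_m$. Therefore
\begin{equation}\label{eq:compare}
\cP_{\fg^H_{>1},\varphi}-\cF_{H,\varphi}=\rho_1+\cT_1\bigl(\rho_2+\dots+\cT_{m-1}\rho_m\bigr).
\end{equation}
Apply to both sides the integral of Lemma \ref{lem:moves}\ref{it:int} for the inclusion $\fg^H_{>1}\subset\fa$. It turns $\cP_{\fg^H_{>1},\varphi}$ into $\cP_{\fa,\varphi}$ and leaves $\cF_{H,\varphi}$ unchanged.
\end{proof}

\subsection{Neutral coefficients}
The next lemma links the periods $\cQ$ to the Whittaker support. It is needed only for Theorem \ref{thm:B}.

\begin{lemma}\label{lem:neutral}
Let $(T,\psi)$ be a Whittaker pair and let $h$ be a neutral element for $\psi$ that commutes with $T$. If $\cF_{h,\psi}[\eta]=0$, then $\cQ_{T,\psi}[\eta]=0$.
\end{lemma}

\begin{proof}
Put $Z=T-h$ and $T_t=h+tZ$, and note that $\cQ_{h,\psi}=\cF_{h,\psi}$. Subdivide $[0,1]$ at the times when a non-constant weight equals $2$. It suffices to pass from $T_s$ to $T_t$ for consecutive points $s<t$. For $s<\tau<t$ let
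\[
\fq=\fg^{T_\tau}_{\ge2}=\fg^{T_s}_{>2}\oplus(\fg^{T_s}_2)^Z_{\ge0}=\fg^{T_t}_{>2}\oplus(\fg^{T_t}_2)^Z_{\le0}.
\]
By Lemma \ref{lem:moves}, $\cQ_{T_t,\psi}$ is an integral of $\cP_{\fq,\psi}$, and $\cP_{\fq,\psi}$ is the sum of the $\cQ_{T_s,\psi'}$ over $\psi'\in\psi+((\fg^*)^{T_s}_{-2})^Z_{>0}$. The space $(\fg^{T_s}_2)^Z_{<0}$ lies in $\fg^h_{\ge2}$, so it meets $\fg_\psi$ trivially. By the last assertion of Lemma \ref{lem:orbit}, with $r$ small, each $\cQ_{T_s,\psi'}$ is a translate of $\cQ_{T_s,\psi}$.
\end{proof}

\section{The reduction algorithm}\label{sec:alg}

In this section $(H,\varphi)$ dominates $(S,\varphi)$. We now put $Z=S-H$ and $H_t=H+tZ$, and again write $\fg^t_\lambda$ for $\fg^{H_t}_\lambda$. Let $0=t_0<\dots<t_n=1$ consist of the end points and the times in $(0,1)$ at which a non-constant weight equals $1$. Put
\[
\fx_t=(\fg^t_1)^Z_{<0},\qquad \fy_t=(\fg^t_1)^Z_{>0}.
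\]
For $t\ge0$ we have $\fx_t\subset(\fg^H_{\ge1})^Z_{<0}$, so domination gives
\begin{equation}\label{eq:x}
\fx_t\cap\fg_\varphi=0 .
\end{equation}

\subsection{The main term}\label{ss:main}
The groups
\[
D_t=\exp\bigl(\fx_t\oplus(\fg^t_{>1})^Z_{<0}(\A)\bigr)
\]
decrease with $t$, and $\cF_{H_t,\varphi}[\eta]$ is left $D_t$-invariant. We use counting measure on the rational summand. On adelic spaces we use the Haar measure for which the rational points have covolume $1$. Observe that
\[
\fw=\fx_0,\qquad \fu=\fx_1,\qquad (\fg^H_{>1})^Z_{<0}=\fv\oplus\fu\oplus(\fg^S_{>1})^Z_{<0}.
\]

In \eqref{eq:main} we represent $[U]$ by a product of fundamental domains, one for each $Z$-weight space of $\fu$. By the Campbell--Hausdorff formula, the weight $z$ component of the logarithm of a product in $D_0$ is the sum of the weight $z$ components of the factors, plus a polynomial in their components of weights in $(z,0)$. Solving weight by weight, we see that $(d,w,v,u)\mapsto dwvu$ is a measure-preserving bijection $D_1\times\Omega\times V\times[U]\to D_0$. The same is true for any order of the last three factors. Thus \eqref{eq:main} is the integral of $F(xg)$ over $x\in D_1\backslash D_0$.

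For $s=t_{i-1}$ and $t=t_i$ we have $(\fg^s_{>1})^Z_{<0}=(\fg^t_{\ge1})^Z_{<0}$, so the integral over $D_t\backslash D_s$ is
\begin{equation}\label{eq:Mi}
\cM_iF(g)=\sum_{X\in\fx_s}\int_{\fx_t(\A)/\fx_t}F(e^{X'}e^Xg)\,dX' .
\end{equation}
Integration in stages gives $\cM_H^S=\cM_1\cdots\cM_n$. This iterated integral is the meaning of \eqref{eq:main}. It agrees with the Lebesgue integral whenever the latter converges absolutely.

\subsection{Statement of the algorithm}
Put $\fa_t=\fg^t_{>1}\oplus(\fg^t_1\cap\fg_\varphi)^Z_0$ and
\[
\cB_i=\cP_{\fa_{t_i},\varphi}-\cF_{H_{t_i},\varphi}.
\]

\begin{lemma}\label{lem:step}
We have $\cF_{H_{t_{i-1}},\varphi}=\cM_i(\cB_i+\cF_{H_{t_i},\varphi})$, and the right-hand side converges for every $\eta$.
\end{lemma}

\begin{proof}
Let $s=t_{i-1}$, $t=t_i$ and $\fn'=\fn_{H_\tau,\varphi}$, where $s<\tau<t$. Comparing weights, and using \eqref{eq:x} for the first equality, we find
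\[
\fn'=\fn_{H_s,\varphi}+\fy_s=\fa_t\oplus\fx_t .
\]
The form $\varphi([X,W])$ is non-degenerate on $\fg/\fg_\varphi$, and it pairs the $(H_s,Z)$-weights $(1,z)$ and $(1,-z)$. By \eqref{eq:x} it identifies $\fx_s$ with the dual of $\fy_s/(\fy_s\cap\fg_\varphi)=\fn'/\fn_{H_s,\varphi}$. For $X\in\fx_s$ the element $e^X$ normalizes $\fn'$, and
\begin{equation}\label{eq:heis}
(e^{-X}\varphi)(W)=\varphi(W)+\varphi([X,W])\qquad(W\in\fn').
\end{equation}
So the $e^{-X}\varphi$ run exactly once through the extensions of $\varphi$ from $\fn_{H_s,\varphi}$ to $\fn'$. Since $[\fn',\fn']\subset\fg^s_{\ge2}$, parts \ref{it:exp} and \ref{it:conj} of Lemma \ref{lem:moves} give
\[
\cF_{H_s,\varphi}[\eta](g)=\sum_{X\in\fx_s}\cP_{\fn',\varphi}[\eta](e^Xg).
\]
Next, $\fa_t$ is an ideal of $\fn'$ with abelian quotient $\fx_t$, and $\varphi$ vanishes on $\fx_t$. By part \ref{it:int}, the last sum is $\cM_i(\cP_{\fa_t,\varphi}[\eta])(g)$.
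\end{proof}

\begin{algorithm}\label{alg}
To expand $\cF_{H,\varphi}$:
\begin{enumerate}[label=\arabic*.]
\item Apply Lemma \ref{lem:step} for $i=1,\dots,n$.
\item Write each $\cB_i$ as a compact integral of \eqref{eq:compare} for the pair $(H_{t_i},\varphi)$.
\item Replace each period $\cQ_{T,\psi}$ that occurs by its expansion \eqref{eq:Q}, and repeat until only Levi-distinguished coefficients remain in the $\cB_i$.
\end{enumerate}
\end{algorithm}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Step 1 gives \eqref{eq:nested}. The pair $(H,\varphi)$ dominates each $(H_{t_i},\varphi)$. By Corollary \ref{cor:compare}, Step 2 therefore builds each $\cB_i$ from periods $\cQ_{T,\psi}$ with $(T,\psi)\rhd(H,\varphi)$. By Corollary \ref{cor:levi}, Step 3 terminates and builds these from Levi-distinguished coefficients $\cF_{T',\psi'}$ with $(T',\psi')\cge(T,\psi)$. In particular $(T',\psi')\cge(H,\varphi)$ and $\Gamma\psi'\ge\Gamma\psi>\Gamma\varphi$.

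If the main term converges, subtract it from \eqref{eq:nested} one bracket at a time, starting with the innermost. At each stage we take the difference of two convergent series. Hence $\cA[\eta]$ converges and \eqref{eq:split} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $(T,\psi)\rhd(H,\varphi)$, then $\Gamma\psi>\Gamma\varphi$, so the neutral coefficients of $\eta$ attached to $\psi$ vanish. By Lemma \ref{lem:neutral}, $\cQ_{T,\psi}[\eta]=0$. By Corollary \ref{cor:compare}, all $\cB_i[\eta]$ vanish, and the right-hand side of \eqref{eq:nested} is the main term.
\end{proof}

This proof uses only the $\psi$ that lie one step \ref{O2} above $\varphi$. It therefore also covers the definition of $\WS(\eta)$ given in the introduction of \cite{GGKPS}.

\section{An example for \texorpdfstring{$\SL_3$}{SL(3)}}\label{sec:ex}

Let $\K=\Q$ with its standard character, let $G=\SL_3(\A)$, and write $e_{ij}$ for the matrix units. Take
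\[
\varphi(X)=X_{23},\qquad H=\diag(0,1,-1),\qquad S=\diag(2,0,-2).
\]
The pair $(H,\varphi)$ is neutral, so it dominates $(S,\varphi)$. Let $W_b$ be the period of $\eta$ along the upper triangular unipotent group $N$ against $X\mapsto bX_{12}+X_{23}$.

Run the recursion with $\fn=\Q e_{23}$ and $Y=S-H$. At $t=1/3$ the vector $e_{13}$ enters $\fk_t$, and $\Delta=\exp(\Q e_{21})$ acts simply transitively on $\Psi$. At $t=1$ the vector $e_{12}$ enters, $\Delta$ is trivial, and all new characters are regular. We obtain
\[
\cF_{H,\varphi}[\eta](g)=\sum_{x\in\Q}\Bigl(W_0+\sum_{b\ne0}W_b\Bigr)(e^{xe_{21}}g).
\]
The main term is $\sum_xW_0(e^{xe_{21}}g)$.

This main term can diverge. Let $\eta\in C^\infty(\SL_3(\Z)\backslash\SL_3(\R))$, viewed as an automorphic function, and let $x$ be a positive integer. The functional $\eta\mapsto W_0(e^{xe_{21}})$ is a measure whose support is the image of $N(\R)e^{xe_{21}}$. This support contains the lattice $\Z^3e^{-e_{12}/x}e^{xe_{21}}$, which contains the vector $(0,-1/x,0)$. So the supports do not lie in a common compact set, and the functionals are not equicontinuous. By the Banach--Steinhaus theorem, the values $W_0(e^{xe_{21}})$ are unbounded for some $\eta$.

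\appendix
\section{Convergence of the main term}\label{app}

Let $\|g\|$ be a height function on $G$ \cite[I.2.2]{MW}. A smooth function has \emph{uniform moderate growth} if it is right invariant under a compact open subgroup at the finite places and there is one exponent $\kappa$ such that each of its right derivatives is $O(\|g\|^\kappa)$. Automorphic forms have this property \cite[\S I.2]{MW}, and it is preserved by compact integrals of left translates.

\begin{applemma}
If $\eta$ has uniform moderate growth, then $\cM_H^S(\cF_{S,\varphi}[\eta])$ converges.
\end{applemma}

\begin{proof}
We use the notation of Lemma \ref{lem:step}. Suppose that $F$ has uniform moderate growth, is left $D_t$-invariant, and transforms by $\chi_\varphi$ under $\exp\fn_{H_t,\varphi}(\A)$. It suffices to show that $\cM_iF$ converges and has the same properties with $s$ in place of $t$.

Let $F'$ be the integral of $F$ over $\fx_t(\A)/\fx_t$. It has uniform moderate growth, say with exponent $\kappa$, and transforms by $\chi_\varphi$ under $\exp\fn'(\A)$. The terms of \eqref{eq:Mi} are $F_X(g)=F'(e^Xg)$ for $X\in\fx_s$. By \eqref{eq:heis},
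\[
F_X\bigl(g\,e^{\Ad(g^{-1})W}\bigr)=\chi(\varphi([X,W]))\,F_X(g)\qquad(W\in\fy_s(\A)).
\]
The pairing on the right is non-degenerate in $X$. Below, $c$ is a constant that depends only on $G$ and the height.

Taking $W$ at the finite places shows that $F_X(g)=0$ unless $X\in q^{-1}\Lambda$. Here $\Lambda\subset\fx_s$ is a fixed lattice, and $q=O(\|g\|^c)$ is a positive integer that can be chosen constant on compact sets. Differentiating $k$ times in $W$ at the infinite places gives
\[
|F_X(g)|\ll_k(1+|X|)^{-k}\,\|g\|^{ck}\,\|e^Xg\|^\kappa ,
\]
where $|X|$ is a norm on $\fx_s\otimes_\Q\R$. Also $\|e^X\|\ll(q(1+|X|))^c$ for $X\in q^{-1}\Lambda$.

Fix $k>c\kappa+\dim_\Q\fx_s$. Then $\sum_XF_X(g)$ converges absolutely and locally uniformly, and it is $O(\|g\|^{\kappa'})$ with $\kappa'$ depending only on $\kappa$. The same argument applies to each right derivative of $F'$, so $\cM_iF$ has uniform moderate growth. It is $D_s$-invariant by construction, and each $F_X$ transforms by $\chi_\varphi$ under $\exp\fn_{H_s,\varphi}(\A)$.
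\end{proof}

\begin{thebibliography}{GGKPS22}

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem[DeB02]{DeB} S.~DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 391--422.

\bibitem[GRS11]{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GGS17]{GGS} R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. \textbf{153} (2017), 223--256; arXiv:1502.06483.

\bibitem[GGS21]{GGS2} R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Whittaker supports for representations of reductive groups}, Ann. Inst. Fourier \textbf{71} (2021), 239--286; arXiv:1610.00284.

\bibitem[GGKPS21]{Eul} D.~Gourevitch, H.~P.~A.~Gustafsson, A.~Kleinschmidt, D.~Persson and S.~Sahi, \emph{Eulerianity of Fourier coefficients of automorphic forms}, Represent. Theory \textbf{25} (2021), 481--507; arXiv:2004.14244.

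\bibitem[GGKPS22]{GGKPS} D.~Gourevitch, H.~P.~A.~Gustafsson, A.~Kleinschmidt, D.~Persson and S.~Sahi, \emph{A reduction principle for Fourier coefficients of automorphic forms}, Math. Z. \textbf{300} (2022), 2679--2717; arXiv:1811.05966.

\bibitem[MS12]{MS} S.~D.~Miller and S.~Sahi, \emph{Fourier coefficients of automorphic forms, character variety orbits, and small representations}, J. Number Theory \textbf{132} (2012), 3070--3108; arXiv:1202.0210.

\bibitem[MW95]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. \textbf{113}, Cambridge Univ. Press, 1995.

\bibitem[PS79]{PS} I.~I.~Piatetski-Shapiro, \emph{Multiplicity one theorems}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 209--212.

\bibitem[Sha74]{Sha} J.~A.~Shalika, \emph{The multiplicity one theorem for $\GL_n$}, Ann. of Math. (2) \textbf{100} (1974), 171--193.

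\end{thebibliography}

\end{document}
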